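\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hM}{h_{\mathcal{M}_d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\title[A polynomial lower bound on the canonical height]{A lower bound on the canonical height that is polynomial in the number of bad places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Let $\phi$ be a rational map of degree $d\ge2$ over a number field, with at most $s$ bad places, archimedean places included. We prove that every rational point with infinite forward orbit has canonical height at least $(2s)^{-A}\hM(\langle\phi\rangle)-1$, where $A$ depends only on $d$ and the choice of moduli height. The best previous coefficient of the moduli height was exponentially small in $s\log s$. Among bounds independent of the field, polynomial decay is best possible.
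\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be a rational map of degree $d\ge2$ over a number field $K$. Its canonical height
\[\hh_\phi(\alpha)=\lim_{n\to\infty}d^{-n}h(\phi^n(\alpha))\]
vanishes exactly at the preperiodic points \cite{CS}. This article concerns the least positive value of $\hh_\phi$ on $\PP^1(K)$, measured against the height of the class $\langle\phi\rangle$ in the moduli space $\mathcal{M}_d$.

The corresponding question for elliptic curves is the subject of Lang's height conjecture \cite{Lang}. Silverman \cite{Silverman1} proved it with constants depending on the number of primes of split multiplicative reduction, and Hindry and Silverman \cite{HS} deduced it from Szpiro's conjecture. The dynamical version is also due to Silverman \cite[Conjecture 4.98]{Silverman2}.

\begin{conj}\label{conj} Let $\hM$ be the height given by a projective embedding of $\mathcal{M}_d$. For each number field $K$ there is a $c>0$ such that $\hh_\phi(\alpha)\ge c\max\{\hM(\langle\phi\rangle),1\}$ whenever $\phi\in K(z)$ has degree $d$ and $\alpha\in\PP^1(K)$ is not preperiodic.
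\end{conj}

Call a place of $K$ \textit{bad} for $\phi$ if it is archimedean, or if $\phi$ does not have potentially good reduction there. Following Ingram's work on $z^d+c$ \cite{Ingram1}, Looper \cite{Looper1} proved an inequality
\begin{equation}\label{eq:shape}\hh_\phi(\alpha)\ge\kappa_1\hM(\langle\phi\rangle)+\kappa_2\end{equation}
for all polynomials, with constants depending on $d$, on $[K:\Q]$, and on the number $s$ of places of bad reduction. Her $\kappa_1$ is doubly exponentially small in $s$. Building on Baker \cite{Baker} and Benedetto \cite{Benedetto}, Yap \cite{Yap} showed that any rational map has $O(s\log s)$ rational points of small height. This gives (\ref{eq:shape}) with $\kappa_1=d^{-O(s\log s)}$ and $\kappa_2=0$. For polynomials, Conjecture \ref{conj} is known to follow from the $abcd$-conjecture \cite{Looper2}.

We show unconditionally that $\kappa_1$ can be taken to be a fixed negative power of $2s$.

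\begin{thm}\label{thm:main} Let $d\ge2$. There is a constant $A$, depending only on $d$ and the choice of $\hM$, with the following property. Let $K$ be any number field, and let $\phi\in K(z)$ have degree $d$ and at most $s$ bad places. Then
\[\hh_\phi(\alpha)\ge(2s)^{-A}\,\hM(\langle\phi\rangle)-1\]
for every $\alpha\in\PP^1(K)$ with infinite forward orbit.
\end{thm}

If the constants in (\ref{eq:shape}) are to be independent of $K$, then $\kappa_1=O(1/s)$, whatever the value of $\kappa_2$; see the end of \S\ref{sec:main}. The coefficient in Theorem \ref{thm:main} is therefore optimal apart from the value of $A$. We do not determine the best exponent, and we do not prove Conjecture \ref{conj}. The theorem gives no information when $\hM(\langle\phi\rangle)\le(2s)^A$, so in that range it does not replace Yap's bound.

Away from the Latt\`es maps we prove a more precise statement, which also applies to preperiodic points.

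\begin{thm}\label{thm:orbit} The constant $A$ can be chosen so that the following also holds. Suppose that $\phi$ is not a Latt\`es map and that $\hM(\langle\phi\rangle)\ge(2s)^A$. Then every $\alpha\in\PP^1(K)$ with $\hh_\phi(\alpha)\le(2s)^{-A}\hM(\langle\phi\rangle)$ is preperiodic, and its forward orbit has at most $A\log(2s)$ points.
\end{thm}

The earlier proofs apply the product formula to differences of points in an orbit, and the best of them needs about $s\log s$ such points. Each point costs a factor of $d$ in $\kappa_1$, so we can afford only $O(\log s)$. We first show that any $k\asymp\log 2s$ consecutive points of small height satisfy a polynomial relation with small integer coefficients, of degree less than $d$ in each variable. This is a form of Runge's method, which Levin \cite{Levin} has applied to one-parameter dynamical families.

The main difficulty is to prove that relations coming from different stretches of the orbit are independent. If they were not, we would obtain a curve of pairs $(\phi,\alpha)$ along which $\alpha$ has very small geometric canonical height. The equations of this curve bound its genus from above. On the other hand, a critical point must cross the orbit of $\alpha$ many times, and at each crossing the critical value is tangent to the orbit. A second main theorem that is uniform in the number of moving targets turns these tangencies into a contradictory lower bound on the genus. It follows that $(\phi,\alpha)$ is an isolated solution of our equations, and the arithmetic B\'ezout inequality bounds its height.

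The second main theorem we prove is a variant of the theorem of McQuillan and Yamanoi \cite{Gasbarri,Yamanoi1}; holomorphic motions were brought to that subject in \cite{Yamanoi2}. Our genus bound is related to work of Ji and Xie \cite{JX}, who show by other means that the genus of small curves in a fixed non-isotrivial, non-Latt\`es one-parameter family grows faster than their degree.

\section{Background}

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and $\hM$, and that may change from one occurrence to the next. The same applies to implied constants.

The field $K$ will be a number field, or the function field of a smooth projective curve $Y$ over $\Qb\subset\C$. In the first case, the absolute values extend the usual ones on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. In the second case, the places are the points of $Y$, with $|x|_v=e^{-\ord_vx}$ and $n_v=1$. Let $\C_v$ be a completed algebraic closure of $K_v$. Put $\delta_v=1$ if $v$ is archimedean and $\delta_v=0$ otherwise. We write $\|\cdot\|$ for the maximum norm of a vector, or of the coefficients of a polynomial. The height of a vector $a$ is $h(a)=\sum_vn_v\log^+\|a\|_v$.

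The variety $\mathcal{M}_d$ is affine over $\Q$ \cite[\S4.4]{Silverman2}. Fix a tuple $\sigma$ of generators of its coordinate ring, each an integral form in the coefficients of the map divided by a power of the resultant. Put $\lambda_v(\phi)=\log^+\|\sigma(\phi)\|_v$. If $F'$ is a homogeneous lift of any conjugate of $\phi$ over $\C_v$, then
\begin{equation}\label{eq:lambda}\lambda_v(\phi)\le C\log^+\frac{\|F'\|^{2d}}{|\Res F'|}+C\delta_v.\end{equation}
In particular, $\lambda_v(\phi)=0$ unless $v$ is bad.

We use the following normal form. For $a\in\mathbb{A}^{2d-2}$, let $F=(F_0,F_1)$ be the pair of forms of degree $d$ with
\[F_0(z,1)=(z-1)(z^{d-1}+a_1z^{d-2}+\dots+a_{d-1}),\qquad F_1(z,1)=a_dz+\dots+a_{2d-2}z^{d-1}.\]
Let $B\subset\mathbb{A}^{2d-2}$ be the open set where $\Res F\ne0$. For $a\in B$, let $f=f_a$ be the map with lift $F$. These are exactly the maps of degree $d$ with $1\mapsto0\mapsto\infty\mapsto\infty$.

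\begin{lem}\label{lem:normal} Let $K$ be a number field. Every $\phi\in K(z)$ of degree $d$ is conjugate to some $f_a$ over an extension of degree at most $d^2(d+1)$. For $a\in B(K)$,
\[h(a)+1\asymp\hM(\langle f_a\rangle)+1\asymp\sum_vn_v\lambda_v(f_a)+1.\]
\end{lem}

\begin{proof} By the holomorphic fixed point formula, $\phi$ has a non-critical fixed point $p$. It has a preimage $p'\ne p$. Choose a preimage $p''$ of $p'$, and move $p,p',p''$ to $\infty,0,1$. There are only finitely many such triples, so $B\to\mathcal{M}_d$ has finite fibers.

A morphism of quasi-projective varieties multiplies $h+1$ by at most a constant. If it has finite fibers, the reverse inequality holds too. Indeed, the coordinates on any irreducible subvariety are algebraic over the function field of its image. This gives the inequality on a dense open subset, and Noetherian induction does the rest.
\end{proof}

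For $a\in B(K)$, put $r_v=\log\|F\|_v+\log^+|1/\Res F|_v+\delta_v$. This is non-negative, and it is positive at every bad place. For nonzero $u\in\C_v^2$, let $G(u)=\lim d^{-n}\log\|F^n(u)\|$. The standard estimates \cite[\S10.1]{BR} give
\begin{equation}\label{eq:G}G(F(u))=dG(u),\qquad\big|G(u)-\log\|u\|\big|\le Cr_v.\end{equation}
Summing over all places, we have
\begin{equation}\label{eq:r}\sum_vn_vr_v\le C(h(a)+1),\qquad|\hh_f-h|\le C(h(a)+1).\end{equation}

\begin{lem}\label{lem:holder} There is a constant $C_0$ with the following property. If $r_v>0$, $j\ge1$, $\|u\|=1$ and $\|u'-u\|\le e^{-C_0jr_v}$, then $|G(u')-G(u)|\le Cd^{-j}r_v$.
\end{lem}

\begin{proof} Divide $F^i(u)$ and $F^i(u')$ by a common scalar to obtain vectors $u_i,u_i'$ with $\|u_i\|=1$. Since $\|F(u_i)\|\ge e^{-Cr_v}$, we have $\|u'_{i+1}-u_{i+1}\|\le e^{Cr_v}\|u_i'-u_i\|$ as long as $\|u_i'-u_i\|\le1$. For large $C_0$ this gives $\|u_j'-u_j\|\le e^{-r_v}$. Hence $d^j|G(u')-G(u)|=|G(u_j')-G(u_j)|\le Cr_v$ by (\ref{eq:G}).
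\end{proof}

For $m\ge1$ and $N=d^m$, and for a point $x$ with $f^{m-1}(x)\ne\infty$, define the vector
\[\by_m(x)=\Big(\prod_{j=0}^{m-1}f^j(x)^{e_j}\Big)_{e\in\{0,\dots,d-1\}^m}.\]
Write $M_i=X_0^iX_1^{d-1-i}$. To a vector $\bp=(p_e)$ we attach the form
\[P_{\bp}(u)=\sum_ep_e\prod_{j=0}^{m-1}M_{e_j}(F^j(u)).\]
Similar products are used in \cite{Baker}.

\begin{lem}\label{lem:basis} Over any extension $L$ of $K$, the map $\bp\mapsto P_{\bp}$ is an isomorphism from $L^N$ onto the space of binary forms of degree $N-1$.
\end{lem}

\begin{proof} The entries of $\by_m(z)$ form a basis of $L(z)$ over $L(f^m(z))$, because $f^j(z)$ has degree $d$ over $L(f^{j+1}(z))$. The polynomial $P_{\bp}(z,1)$ is obtained from $\bp\cdot\by_m(z)$ by clearing denominators. So the map is injective, and the dimensions agree.
\end{proof}

Finally, we record two results from the literature.

\begin{thm}[{\cite[Theorem 1]{Ingram2}}]\label{thm:ingram} If $\phi\in\Qb(z)$ has degree $d$ and is not a Latt\`es map, then
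\[c\,\hM(\langle\phi\rangle)-C\le\sum_\gamma\hh_\phi(\gamma)\le C\,\hM(\langle\phi\rangle)+C,\]
where $\gamma$ runs over the critical points, with multiplicity.
\end{thm}

Let $\Lambda\subset B$ be the set of $a$ for which each critical point of $f_a$ has a forward orbit of at most five points. It contains all Latt\`es parameters, since a Latt\`es map has at most four postcritical points \cite{Milnor}. It is Zariski closed, being the locus where the Jacobian of $F$ divides $\prod_{0\le i<j\le5}(F^i\wedge F^j)^{2d-2}$.

\begin{thm}[Arithmetic B\'ezout inequality {\cite[\S2.2]{KPS}}]\label{thm:bezout} Let $R_1,\dots,R_M\in\Z[w_1,\dots,w_M]$ have degrees $D_i\ge1$, and coefficients of absolute value at most $e^\tau$. Then each isolated common zero has height at most $D_1\cdots D_M\cdot M(\tau+2\log(M+1))$.
\end{thm}

\section{Local height bounds: number field case}

In this section $K$ is a number field, $f=f_a$ with $a\in B(K)$, and $S$ is the set of bad places, with $\#S\le s$. We abbreviate $\lambda_v=\lambda_v(f)$. For a form $P$ of degree $n$ over $\C_v$, and a point $x\in\PP^1(\C_v)$ with lift $u$, put
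\[\|P\|_x=|P(u)|e^{-nG(u)},\qquad\|P\|_{\sup}=\sup_x\|P\|_x.\]
The next lemma plays the role of \cite[Theorem 1.3]{Yap}.

\begin{lem}\label{lem:linear} For each $v$ there are nonzero linear forms $\ell_1,\dots,\ell_{2d}$ over $\C_v$ such that every $x\in\PP^1(\C_v)$ satisfies
\[\log\|\ell_i\|_x\le\log\|\ell_i\|_{\sup}-c\lambda_v+C\delta_v\]
for some $i$.
\end{lem}

\begin{proof} We may assume that $\lambda_v>0$. Let $\eta>0$. Among the linear forms with $\|\cdot\|_{\sup}\le1$, choose two, $X_0'$ and $X_1'$, whose determinant is within a factor $e^{-\eta}$ of the supremum. By Cramer's rule,
\[\|b_0X_0'+b_1X_1'\|_{\sup}\ge e^{-\eta}\max\{|b_0|,|b_1|\}.\]
For the rest of the proof we use $X_0',X_1'$ as coordinates. Then $G(u)\ge\log\|u\|$, and $F$ becomes the lift $F'=(X_0'\circ F,X_1'\circ F)$ of a conjugate of $f$. Factor $F_0'=\ell_1\cdots\ell_d$ and $F_1'=\ell_{d+1}\cdots\ell_{2d}$.

Fix $x$, and put $t=\max_i\log(\|\ell_i\|_{\sup}/\|\ell_i\|_x)$, which we may assume is finite. Let $\tau=t+\eta+\delta_v$. Since $\|F_0'\|_x=\|X_0'\|_{f(x)}\le1$, we have
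\[\|F_0'\|\le2^{d\delta_v}\prod_{i\le d}\|\ell_i\|\le e^{d\tau}\prod_{i\le d}\|\ell_i\|_x\le e^{d\tau},\]
and likewise for $F_1'$. It follows that $G(u)\le\log\|u\|+C\tau$. Therefore
\[\log\|F'(u)\|\ge dG(u)-C\tau\ge d\log\|u\|-C\tau.\]
Write $F_0'(u)=\prod_{i\le d}(u_i\wedge u)$. Applying the last inequality at a zero of $F_1'$ gives $\prod\|u_i\|\ge e^{-C\tau}$. Applying it at each $u_i$ then gives $|\Res F'|=\prod|F_1'(u_i)|\ge e^{-C\tau}$. By (\ref{eq:lambda}), $\lambda_v\le C(t+\eta+\delta_v)$, with $C$ independent of $\eta$. Take $\eta=\lambda_v/2C$.
\end{proof}

\begin{lem}\label{lem:product} Let $v\in S$, $j\ge1$ and $1\le q\le N$. If $\ell$ is a nonzero linear form and $Q$ is a nonzero form of degree $q-1$, then
\[\log\|\ell^{N-q}Q\|_{\sup}\ge(N-q)\log\|\ell\|_{\sup}+\log\|Q\|_{\sup}-C(d^{-j}N+jq)r_v.\]
\end{lem}

\begin{proof} Scale $\ell$ so that $\ell(u)=u\wedge w$ with $\|w\|=1$. Choose $u$ with $\|u\|=1$ and
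\[|\ell(u)|e^{-G(u)}\ge e^{-d^{-j}r_v}\|\ell\|_{\sup}.\]
By (\ref{eq:G}), $|u\wedge w|\ge e^{-Cr_v}$. Hence some coefficient of $Q$ in the basis $u,w$ has absolute value at least $e^{-Cqr_v}\|Q\|_{\sup}$. By Cauchy's inequality, there is a point $u'=u+zw$ with $|z|\le e^{-C_0jr_v}$ and $|Q(u')|\ge e^{-Cjqr_v}\|Q\|_{\sup}$. We have $\ell(u')=\ell(u)$, and Lemma \ref{lem:holder} gives $G(u')\le G(u)+Cd^{-j}r_v\le Cr_v$. Evaluating $\ell^{N-q}Q$ at $u'$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:subspaces} There is a constant $\theta\in(0,1/4)$, depending only on $d$, with the following property. Suppose that $h(a)\ge C$ and $m\ge C$, and put $N=d^m$ and $q=\lceil\theta N\rceil$. Then for each $v\in S$ there are a number $\beta_v\ge0$ and subspaces $E_{v,1},\dots,E_{v,2d}\subset\C_v^N$ of codimension $q$, such that every $\by_m(x)$ is within distance $e^{-\beta_v}\|\by_m(x)\|$ of some $E_{v,i}$, and
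\[\sum_{v\in S}n_v\beta_v\ge cNh(a).\]
\end{prop}

\begin{proof} Let $U_i$ be the space of $\bp$ for which $\ell_i^{N-q}$ divides $P_{\bp}$. It has dimension $q$ by Lemma \ref{lem:basis}. Let $E_{v,i}=U_i^\perp$.

Write $\by=\by_m(x)$. By (\ref{eq:G}),
\[\log\|P_{\bp}\|_x=\log\frac{|\bp\cdot\by|}{\|\by\|}+O(mr_v).\]
As $x$ is arbitrary, this also gives $\|P_{\bp}\|_{\sup}\le e^{Cmr_v}\|\bp\|$. Given $x$, choose $i$ as in Lemma \ref{lem:linear}. By Lemma \ref{lem:product}, every $\bp\in U_i$ satisfies $|\bp\cdot\by|\le e^{-b_v}\|\bp\|\|\by\|$, where
\[b_v=(N-q)(c\lambda_v-C\delta_v)-C(d^{-j}N+jq+m)r_v.\]
By normalizing a largest $q\times q$ minor, we find a basis $\bp_1,\dots,\bp_q$ of $U_i$ consisting of vectors of norm $1$, which restricts to the identity matrix in some coordinates $\nu_1,\dots,\nu_q$. Let $\mathbf{e}_\nu$ denote the standard basis vectors. Then $\by-\sum_t(\bp_t\cdot\by)\mathbf{e}_{\nu_t}$ lies in $E_{v,i}$. Since also $0\in E_{v,i}$, we may take $\beta_v=\max\{b_v,0\}$.

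By Lemma \ref{lem:normal} and (\ref{eq:r}),
\[\sum_{v\in S}n_vb_v\ge(N-q)(c\,h(a)-C)-C(d^{-j}N+jq+m)(h(a)+1).\]
Fix $j$ large, and then $\theta$ small. The required bound follows for large $m$ and $h(a)$.
\end{proof}

We now construct the relations. The count of linear conditions below is the one that underlies universal compression in quantum information theory \cite{JHHH}.

\begin{prop}\label{prop:relation} There is an integer $k$ with $1\le k\le C\log2s$, depending only on $d$ and $s$, with the following property. Suppose that $h(a)\ge C$, that $x_0,\dots,x_{k-1}\in K$ satisfy $x_{j+1}=f(x_j)$, and that $\hh_f(x_{k-1})\le h(a)$. Then $\Phi(x_0,\dots,x_{k-1})=0$ for some nonzero $\Phi\in\Z[z_0,\dots,z_{k-1}]$ that has degree less than $d$ in each variable and coefficients of absolute value at most $d^k$.
\end{prop}

\begin{proof} Let $m$ be a large constant, to be fixed at the end, and let $k=mn$. Put $\by_i=\by_m(x_{(i-1)m})$ for $1\le i\le n$. A polynomial of the stated shape is the same thing as a multilinear form $\Phi(\by_1,\dots,\by_n)$, and it has $N^n=d^k$ coefficients. For $v\in S$, let $E_{v,w(v,i)}$ be a subspace that is close to $\by_i$ in the sense of Proposition \ref{prop:subspaces}.

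Call $\nu\in\{1,\dots,N\}^n$ \textit{sparse} if fewer than $\theta n/2$ of its entries exceed $N-q$. By Chernoff's inequality, at most $e^{-\theta n/8}N^n$ of the $\nu$ are sparse. Let $T_1,\dots,T_{2d}$ be $N\times N$ matrices of indeterminates. We require that
\begin{equation}\label{eq:conditions}\Phi(T_{w(v,1)}\mathbf{e}_{\nu_1},\dots,T_{w(v,n)}\mathbf{e}_{\nu_n})=0\end{equation}
identically, for every $v\in S$ and every sparse $\nu$. The left side is a polynomial of degree $n$ in $2dN^2$ variables. So (\ref{eq:conditions}) amounts to at most
\[s(n+1)^{2dN^2}e^{-\theta n/8}N^n\]
linear equations in the coefficients of $\Phi$, and these equations have coefficients $0$ or $1$. Let $n$ be the least positive integer for which this number is at most $N^n/2$. Once $m$ is fixed, $n\le C\log2s$. Siegel's lemma gives a nonzero integral solution with coefficients of absolute value at most $N^n$.

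Fix $v\in S$, and specialize each $T_i$ to an invertible matrix whose first $N-q$ columns span $E_{v,i}$. By (\ref{eq:conditions}), $\Phi$ vanishes whenever its $i$th argument lies in $E_{v,w(v,i)}$ for all but fewer than $\theta n/2$ indices $i$. Write each $\by_i$ as a vector of $E_{v,w(v,i)}$ plus an error of norm at most $e^{-\beta_v}\|\by_i\|$, and expand. We obtain
\[\log|\Phi(\by_1,\dots,\by_n)|_v\le\sum_i\log\|\by_i\|_v-\tfrac12\theta n\beta_v+Ck\delta_v.\]
This also holds for $v\notin S$, with $\beta_v=0$. Moreover, $\sum_ih(\by_i)=(d-1)\sum_jh(x_j)\le Ckh(a)$. If $\Phi(\by_1,\dots,\by_n)\ne0$, the product formula gives
\[\tfrac12\theta n\cdot cd^mh(a)\le Cmn\,h(a),\]
with $c$ and $C$ independent of $m$. We fix $m$ so large that this is false.
\end{proof}

For Latt\`es maps we will need a form of Yap's counting theorem \cite[Theorem 1.1]{Yap}. It follows quickly from the same estimates.

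\begin{prop}\label{prop:count} If $h(a)\ge C$, then at most $Cs\log2s$ non-preperiodic points $x\in K$ satisfy $\hh_f(x)\le c\,h(a)/s$.
\end{prop}

\begin{proof} Apply Proposition \ref{prop:subspaces}, and choose $v$ with $n_v\beta_v\ge cNh(a)/s$. Among any $2dN$ non-preperiodic points, there are $N$ whose vectors $\by_m(x)$ are close to the same $E_{v,i}$. The determinant of these vectors is nonzero by Lemma \ref{lem:basis}. When it is expanded as above, each nonzero term involves at least $q$ errors. Since $h(\by_m(x))\le N\hh_f(x)+Cmh(a)$, the product formula gives
\[\theta N\cdot cNh(a)/s\le N^2\max_x\hh_f(x)+CNm\,h(a).\]
Take $N$ to be the least power of $d$ exceeding a large multiple of $s\log2s$. The last term is then at most half of the left side, and the result follows.
\end{proof}

\section{Local height bounds: function field case}\label{sec:ff}

Now let $K=\Qb(Y)$, let $a\in B(K)$ be nonconstant, and put $f=f_a$ and $H=h(a)\ge1$. The $r_v$ are integers, and $\sum_vr_v\le CH$. For points $x,y$ with lifts $u,w$ of norm $1$, put
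\[\iota_v(x,y)=-\log|u\wedge w|_v\ge0.\]
For distinct $x,y\in\PP^1(K)$, these numbers are integers with sum $h(x)+h(y)$. If $\gamma$ is a critical point of $f$, then
\begin{equation}\label{eq:lip}\iota_v(f(x),f(y))\ge\iota_v(x,y)-Cr_v,\qquad\iota_v(f(x),f(\gamma))\ge2\iota_v(x,\gamma)-Cr_v.\end{equation}
Indeed, the form $u\mapsto F(u)\wedge F(w)$ is divisible by $u\wedge w$, and by its square if $w$ lifts a critical point. Both inequalities then follow from Gauss's lemma and (\ref{eq:G}).

The next proposition says that the points of a small orbit rarely meet each other, but often meet any point of large canonical height.

\begin{prop}\label{prop:crossings} Let $n\ge2$. Suppose that $x_0,\dots,x_{2n}\in K$ are distinct, that $x_{j+1}=f(x_j)$, and that $\hh_f(x_{2n})\le H$. Let $I_v$ be the maximum of $\iota_v(x,y)$ over distinct $x,y\in\{x_0,\dots,x_n,\infty\}$. Then
\[\sum_vI_v\le CHn^{1/2}\log n.\]
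If $\gamma\in K$ is not one of $x_0,\dots,x_{n-1}$, then
\[\sum_v\max_{0\le j<n}\iota_v(\gamma,x_j)\ge n\hh_f(\gamma)-CHn^{3/4}\log n.\]
\end{prop}

\begin{proof} The Arakelov--Green function of $f$ is
\[g_v(x,y)=\iota_v(x,y)+\omega_v(x)+\omega_v(y),\qquad\omega_v(x)=G(u)-\log\|u\|-\frac{\log|\Res F|}{2d(d-1)}.\]
For $x\ne y$ in $\PP^1(K)$ we have $\sum_vg_v(x,y)=\hh_f(x)+\hh_f(y)$. The function $\omega_v$ extends continuously to the Berkovich line, and $\int g_v(\zeta,\cdot)\,d\mu_v=0$, where $\mu_v$ is the canonical measure \cite[\S10.2]{BR}. A signed measure of total mass zero with continuous potential has non-negative energy \cite[\S4]{FRL}. Applying this to $\sum t_i[\zeta_i]-(\sum t_i)\mu_v$ shows that $g_v$ is a positive semidefinite kernel on points of types II and III.

We regularize as in \cite{FRL}. Put $L_v=C_0r_v\lceil\log_dn\rceil$. If $r_v>0$, let $\zeta_x$ be the Berkovich point of the disk $\{y:\iota_v(x,y)\ge L_v\}$, and set $\Gamma_v(x,y)=g_v(\zeta_x,\zeta_y)$. If $r_v=0$, set $\Gamma_v=0$. By Lemma \ref{lem:holder}, in both cases
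\[\Gamma_v(x,y)=\min\{\iota_v(x,y),L_v\}+\omega_v(x)+\omega_v(y)+O(r_v/n).\]
Let $\Gamma=\sum_v\Gamma_v$ and $e_v=\max\{\iota_v-L_v,0\}$. Then $\Gamma$ is positive semidefinite, $\Gamma(x,x)\le CH\log n$, and
\begin{equation}\label{eq:pair}\Gamma(x,y)+\sum_ve_v(x,y)=\hh_f(x)+\hh_f(y)+O(H/n)\qquad(x\ne y).\end{equation}

Let $\Sigma=\{x_0,\dots,x_{2n},\infty\}$. The canonical heights of its points add up to at most $2H$. So for every $\Sigma'\subset\Sigma$,
\begin{equation}\label{eq:energy}\sum_{x,y\in\Sigma'}\Gamma(x,y)+\sum_v\sum_{x\ne y\in\Sigma'}e_v(x,y)\le CHn\log n,\end{equation}
and both terms on the left are non-negative. In particular, the numbers $\mathcal{E}_v=\sum_{x\ne y\in\Sigma}e_v(x,y)$ satisfy $\sum_v\mathcal{E}_v\le CHn\log n$.

Suppose that $I_v$ is attained at $(x,y)$, and let $b=\lceil n^{1/2}\rceil$. The pairs $(f^t(x),f^t(y))$ with $0\le t<b$ are different pairs of distinct points of $\Sigma$. By (\ref{eq:lip}), $b(I_v-Cbr_v-L_v)\le\mathcal{E}_v$. Summing over $v$ proves the first assertion.

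By (\ref{eq:energy}) and the Cauchy--Schwarz inequality, $\sum_{j<n}\Gamma(\gamma,x_j)\le CHn^{1/2}\log n$. Hence (\ref{eq:pair}) gives
\[\sum_v\sum_{j<n}e_v(\gamma,x_j)\ge n\hh_f(\gamma)-CHn^{1/2}\log n.\]
For fixed $v$, list the numbers $e_v(\gamma,x_j)$ as $\varepsilon_1\ge\dots\ge\varepsilon_n$. By the ultrametric inequality, $e_v$ is at least $\varepsilon_t$ on the pair formed by the $t$th point and any earlier one. Thus $\varepsilon_t\le I_v$ for $t\ge2$, and $\sum_t(t-1)\varepsilon_t\le\mathcal{E}_v$. Therefore
\[\sum_t\varepsilon_t\le\max_{j<n}\iota_v(\gamma,x_j)+n^{1/4}I_v+n^{-1/4}\mathcal{E}_v.\]
Summing over $v$ proves the second assertion.
\end{proof}

\section{Key Inequalities}

We begin with the second main theorem. It is essential here that $C_\epsilon$ does not depend on $n$.

\begin{prop}\label{prop:smt} For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$, with the following property. Let $Y$ be a compact Riemann surface of genus $g$, let $n\ge2$, and let $y,x_1,\dots,x_n$ be distinct meromorphic functions on $Y$. Let $T$ be a finite set of at least three points that contains the poles of these functions and the zeros of the $x_i-x_j$ with $i\ne j$. Let $Z$ be the set of points outside $T$ at which some $y-x_j$ vanishes. Then
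\[\sum_{v\in Y}\max_j\ord_v(y-x_j)\le(1+\epsilon)\#Z+C_\epsilon(2g-2+\#T).\]
\end{prop}

\begin{proof} Put $o_v=\max_j\ord_v(y-x_j)$ and $\chi=2g-2+\#T$. Let $U=Y\setminus T$ and $U'=U\setminus Z$. Their hyperbolic areas are $2\pi\chi$ and $2\pi(\chi+\#Z)$. Write $\rho_\Omega$ for the hyperbolic density of a plane domain $\Omega$, so that $\rho_{\D}(t)=2/(1-|t|^2)$. For $p\in U'$, define
\[\xi(p)=\log\rho_{\C\setminus\{x_1(p),\dots,x_n(p)\}}(y(p)).\]
Let $\pi_p:\D\to U'$ be a universal covering with $\pi_p(0)=p$. Let $\mathcal{A}\xi(p)$ be the mean of $\xi\circ\pi_p$ on the circle $|t|=1/2$. We will bound $\mathcal{A}\xi-\xi$ pointwise and then compute its integral.

\textit{Step 1: uniformizing the fibers.} Fix $p$. Write $\pi_p=\pi\circ\psi$, where $\pi:\D\to U$ is a universal covering and $\psi:\D\to\D$ fixes $0$. The points $x_j(\pi(\tau))$ form a holomorphic motion over $\D$. By S{\l}odkowski's theorem \cite{Slodkowski}, it extends to a holomorphic motion $H_\tau$ of $\C$. The Beltrami coefficient of $H_\tau$ depends holomorphically on $\tau$ \cite{BersRoyden}.

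Let $\Pi_0:\D\to\C\setminus\{x_j(p)\}$ be a universal covering with $\Pi_0(0)=y(p)$. Let $W_\tau$ be the quasiconformal map of $\C$ that has the Beltrami coefficient of $H_\tau\circ\Pi_0$ on $\D$, is conformal outside $\overline{\D}$, and equals $z+O(1/z)$ at infinity. It is holomorphic in $\tau$ \cite{AB}, and $W_0$ is the identity. Put $\Omega_\tau=W_\tau(\D)$. Koebe's theorem gives $|W_\tau|\le2$ on $\overline{\D}$, so the Schwarz lemma gives $|W_\tau(z)-z|\le3|\tau|$ there. Hence
\begin{equation}\label{eq:sandwich}\{|w|<1-3|\tau|\}\subset\Omega_\tau\subset\{|w|<1+3|\tau|\}.\end{equation}

The map $\Pi_\tau=H_\tau\circ\Pi_0\circ W_\tau^{-1}$ is a holomorphic covering from $\Omega_\tau$ to $\C\setminus\{x_j(\pi(\tau))\}$. As in Bers's construction \cite{Bers}, $\Pi_\tau(w)$ is jointly holomorphic in $(\tau,w)$. Indeed, $W_\tau(z)$ and $\Pi_\tau(W_\tau(z))$ are holomorphic in $\tau$ for each $z$. Taking limits of divided differences, so are all the Taylor coefficients of $\Pi_\tau$ at $W_\tau(z)$.

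By lifting, we obtain a holomorphic function $w$ on $\D$ with $w(0)=0$, $w(t)\in\Omega_{\psi(t)}$ and $\Pi_{\psi(t)}(w(t))=y(\pi_p(t))$. Then
\[\xi(\pi_p(t))=\log\rho_{\Omega_{\psi(t)}}(w(t))-\log|\Pi_{\psi(t)}'(w(t))|.\]
Together with (\ref{eq:sandwich}), this shows that $\xi$ is continuous at $p$. The last term is harmonic. So $\mathcal{A}\xi(p)-\xi(p)$ is the mean of $\log\big(\frac12\rho_{\Omega_{\psi(t)}}(w(t))\big)$ on $|t|=1/2$.

\textit{Step 2: the pointwise bound.} For $|z|=1$, the holomorphic function $w(t)-W_{\psi(t)}(z)$ has no zeros, is bounded by $4$, and has modulus $1$ at $t=0$. By Harnack's inequality, its modulus is at least $1/16$ on $|t|=1/2$. Since $\rho_\Omega\le2/\operatorname{dist}(\cdot,\partial\Omega)$, we always have $\mathcal{A}\xi(p)-\xi(p)\le\log16$.

Let $\eta>0$ be small, and suppose that $|\psi|\le\eta$ on $|t|\le1-\eta$. By (\ref{eq:sandwich}) and the Schwarz lemma, $|w|\le(1+3\eta)/(2-2\eta)$ on $|t|=1/2$. Using (\ref{eq:sandwich}) again, we get $\mathcal{A}\xi(p)-\xi(p)\le\log\frac43+O(\eta)$. Fix $\eta$ so that this is at most $(1+\epsilon)\log\frac43$.

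Otherwise, $|\psi'|>\eta$ at some point of $|t|\le1-\eta$. Let $J(p)$ be the area of the disk $|t|<1-\eta/2$ for the pullback under $\pi_p$ of the hyperbolic metric of $U$. The mean value inequality for $|\psi'|^2$ gives $J(p)\ge\eta^4$. So in all cases,
\begin{equation}\label{eq:pointwise}\mathcal{A}\xi(p)-\xi(p)\le(1+\epsilon)\log\tfrac43+\eta^{-4}J(p)\log16.\end{equation}

\textit{Step 3: integration.} Integrals are taken against hyperbolic area on $U'$. Since the geodesic flow preserves Liouville measure, averaging an integrable function over circles of a fixed radius does not change its integral. Applying this to the ratio of the area forms of $U$ and $U'$, we find that $\int J$ is $\chi$ times a constant depending only on $\eta$.

Let $t$ be a local coordinate at $v\in T\cup Z$. Choose $j$ with $\ord_v(y-x_j)=o_v$, and any $i\ne j$. The classical bound $\rho_{\C\setminus\{0,1\}}(w)\gg1/(|w|(1+|\log|w||))$ \cite[Chapter 1]{Ahlfors}, applied to $w=(y-x_j)/(x_i-x_j)$, bounds $\xi$ from below. The inequality $e^\xi\le2/\min_i|y-x_i|$ bounds it from above. Together they give
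\[\xi=o_v\log(1/|t|)+O(\log\log(1/|t|))\qquad(t\to0),\]
where the implied constant may depend on the given functions. Let $\xi_0$ be a smooth function on $U'$ that equals $o_v\log(1/|t|)$ near each puncture $v$. Then $\xi-\xi_0$ is integrable, so $\int(\mathcal{A}\xi-\xi)=\int(\mathcal{A}\xi_0-\xi_0)$.

With $\Delta$ the hyperbolic Laplacian, Green's formula reads
\[\mathcal{A}\xi_0(p)-\xi_0(p)=\frac1{2\pi}\int_{|t|<1/2}\log\frac1{2|t|}\cdot(\Delta\xi_0)(\pi_p(t))\,\rho_{\D}(t)^2|dt|^2.\]
The kernel has total mass $\log\frac43$, as one sees by applying the same formula on $\D$ to $-\log(1-|t|^2)$. The function $\Delta\xi_0$ has compact support, and $\int\Delta\xi_0=2\pi\sum o_v$ by Stokes's theorem. Therefore $\int(\mathcal{A}\xi-\xi)=2\pi\log\frac43\sum_vo_v$. Comparing this with the integral of (\ref{eq:pointwise}) completes the proof.
\end{proof}

We deduce a lower bound on the genus, in the notation of \S\ref{sec:ff}.

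\begin{prop}\label{prop:lower} Let $Y$ have genus $g$, and let $a\in B(K)\setminus\Lambda(K)$ be nonconstant. Suppose that $x_0,\dots,x_n\in K$ are distinct, that $x_{j+1}=f(x_j)$, and that $\hh_f(x_n)\le H$. Then $n\le C(1+g/H)$.
\end{prop}

\begin{proof} By Gauss's lemma, the monic squarefree polynomial whose roots are the finite critical points has height $O(H)$. Its splitting field has bounded degree. It is unramified away from the poles of the coefficients and the zeros of the discriminant, so its genus is $O(g+H)$. We may therefore assume that all critical points lie in $\PP^1(K)$.

For all but finitely many $t\in Y(\Qb)$, we have $a(t)\in B\setminus\Lambda$, so $f_{a(t)}$ is not a Latt\`es map. By \cite[Theorem 4.1]{CS}, for any $\gamma\in\PP^1(K)$ the ratio $\hh_{f_{a(t)}}(\gamma(t))/h(a(t))$ tends to $\hh_f(\gamma)/H$ as $h(a(t))\to\infty$. Theorem \ref{thm:ingram} and Lemma \ref{lem:normal} now give a critical point $\gamma$ with $\hh_f(\gamma)\ge c_1H$, where $c_1>0$ depends only on $d$. Put $y=f(\gamma)$. Both points are finite, and $h(y)\le CH$.

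Replace $n$ by $\lfloor n/2\rfloor$, so that Proposition \ref{prop:crossings} applies. We may assume that $n$ is large. Then $\hh_f(x_j)\le d^{-n}H<c_1H$ for $j\le n$, so these $x_j$ differ from $\gamma$ and $y$. Let $T$ consist of the poles of $y$, the places where $r_v>0$ or $I_v>0$, and three further points. Define $Z$ and $o_v$ as in Proposition \ref{prop:smt} and its proof. Then
\[\#T\le CHn^{1/2}\log n,\qquad\#Z\le\sum_{j=1}^n(h(y)+h(x_j))\le C_1nH,\]
where $C_1$ depends only on $d$.

Put $m_v=\max_{j<n}\iota_v(\gamma,x_j)$. We have
\[\ord_v(y-x_j)=\iota_v(y,x_j)-\iota_v(y,\infty)-\iota_v(x_j,\infty).\]
For $v\notin T$, (\ref{eq:lip}) gives $o_v\ge2m_v$. Since these are integers, $o_v\ge m_v+1$ for $v\in Z$. For $v\in T$, it gives $o_v\ge m_v-Cr_v-\iota_v(y,\infty)-I_v$. Summing and applying Proposition \ref{prop:crossings}, we get
\[\sum_vo_v\ge\#Z+c_1nH-CHn^{3/4}\log n.\]
Proposition \ref{prop:smt} with $\epsilon=c_1/2C_1$ now yields $nH\le Cg+CHn^{3/4}\log n$. The result follows.
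\end{proof}

The matching upper bound combines Kronecker's interpolation formula (compare \cite{CP}) with Castelnuovo's argument.

\begin{lem}\label{lem:upper} Let $R_1,\dots,R_{M-1}\in\Qb[w_1,\dots,w_M]$, and put $D_j=\sum_i\deg_{w_j}R_i$. Let $Y$ be the smooth projective model of a one-dimensional irreducible component of their zero set. Then the genus of $Y$ is at most $\sum_j(D_j+1)h(w_j)$, where heights are taken in $\Qb(Y)$.
\end{lem}

\begin{proof} We work over $\C$. Say that $w_1$ is nonconstant on $Y$, of degree $b$. Put $R_M=w_1-t_0$ for a general $t_0$. The $b$ points of $Y$ above $t_0$ give distinct isolated common zeros of $R_1,\dots,R_M$. Let $\zeta$ be one of them.

Write $R_i(w')-R_i(w)=\sum_jR_{ij}(w,w')(w_j'-w_j)$, where $R_{ij}$ has degree at most $\deg_{w_l}R_i$ in each $w_l$. Using the Grothendieck residue \cite[\S5.1]{GH}, define
\[Q_\zeta(w)=\operatorname*{res}_{w'=\zeta}\frac{\det(R_{ij}(w,w'))\,dw'}{R_1(w')\cdots R_M(w')}.\]
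This polynomial has degree at most $D_j+1$ in $w_j$. The transformation law for residues gives $Q_\zeta(\zeta)=1$. Let $w$ be any other common zero. By Cramer's rule, each $(w_j'-w_j)\det(R_{ij})$ lies in the ideal generated by the $R_i(w')$. Some $w_j'-w_j$ is a unit at $\zeta$, so $Q_\zeta(w)=0$.

It follows that the $b$ functions $Q_\zeta$ on $Y$ are linearly independent over $\C(w_1)$. Their poles are bounded by the divisor $D=\sum_j(D_j+1)(w_j)_\infty$. The functions $w_1^iQ_\zeta$ with $0\le i\le l$ are therefore linearly independent over $\C$, with poles bounded by $D+l(w_1)_\infty$. For large $l$, Riemann--Roch gives $b(l+1)\le\deg D+lb+1-g$. Hence $g\le\deg D$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We first show that relations on widely spaced parts of an orbit are independent. For $(a,z)\in B\times\mathbb{A}^1$, write $z_j=f_a^j(z)$. These points are finite for $j\le l$ exactly when the equations
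\begin{equation}\label{eq:chain}F_0(z_j,1)=z_{j+1}F_1(z_j,1)\qquad(0\le j<l)\end{equation}
can be solved with $z_0=z$. This identifies the set of such $(a,z)$ with an open subset of the zero set of (\ref{eq:chain}), in the affine space with coordinates $a,z_0,\dots,z_l$.

\begin{prop}\label{prop:finite} There is an integer $C_2\ge4$, depending only on $d$, with the following property. Let $k\ge1$, and put $n_r=C_2^rk$ and $n=n_{2d}$. Let $\mathcal{U}$ be the open set of $(a,z)\in(B\setminus\Lambda)\times\mathbb{A}^1$ for which $z_0,\dots,z_n$ are finite and distinct. Let $\Phi_1,\dots,\Phi_{2d-1}$ be nonzero polynomials over $\Qb$ in $k$ variables, of degree less than $d$ in each. Then the equations
\begin{equation}\label{eq:relations}\Phi_r(z_{n_r},\dots,z_{n_r+k-1})=0\qquad(1\le r\le2d-1)\end{equation}
have only finitely many solutions in $\mathcal{U}$.
\end{prop}

\begin{proof} Let $V_r\subset\mathcal{U}$ be the zero set of the first $r$ equations. We show by induction that $\dim V_r\le2d-1-r$. By Lemma \ref{lem:basis}, $V_1\to B$ has finite fibers, which settles the case $r=1$.

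Let $1\le r\le2d-2$. Suppose that equation $r+1$ holds identically on a component $W$ of $V_r$ of dimension $e=2d-1-r$. Choose a point of $W(\Qb)$ that lies on no other component. Since $W\to B$ has finite fibers, there are $e-1$ affine linear equations in $a$ that vanish at this point and cut $W$ down to dimension one there. Let $Y$ be the smooth projective model of a component through the point. Over $K=\Qb(Y)$ we obtain a nonconstant $a\in B(K)\setminus\Lambda(K)$ and distinct points $z_0,\dots,z_n\in K$. Put $H=h(a)$, and let $g$ be the genus of $Y$.

Let $\bp$ be the coefficient vector of $\Phi_{r+1}$. Then $z_{n_{r+1}}$ is a zero of the form $P_{\bp}$, which is nonzero by Lemma \ref{lem:basis}. The coefficients of this form are polynomials in $a$ of degree at most $d^k$. By Gauss's lemma, $h(z_{n_{r+1}})\le d^kH$, and so $\hh_f(z_{n_{r+1}})\le Cd^kH$. Put $n'=\lceil n_{r+1}/2\rceil$. If $C_2$ is large, then $\hh_f(z_{n'})\le H$, and Proposition \ref{prop:lower} gives
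\[n_{r+1}\le C(1+g/H).\]

Now take $l=2n_r\le n'$. Then $h(z_j)\le CH$ for $j\le l$. Our curve is a component of the zero set of (\ref{eq:chain}), the first $r$ equations (\ref{eq:relations}), and the $e-1$ linear equations. These are $l+2d-2$ equations in $l+2d-1$ variables. The sum of their degrees is $O(1)$ in each $z_j$, and $O(l)$ in each $a_i$. Lemma \ref{lem:upper} gives $g\le Cn_rH$.

Thus $n_{r+1}\le Cn_r$, with $C$ independent of $C_2$. This is a contradiction for large $C_2$.
\end{proof}

In the two proofs below, Lemma \ref{lem:normal} allows us to assume that $\phi=f=f_a$ with $a\in B(K)$. The field extension multiplies $s$ by a bounded factor, which is absorbed by increasing $A$. If $\hM(\langle f\rangle)\ge(2s)^A$ and $A$ is large, then $h(a)$ is large and $h(a)\asymp\hM(\langle f\rangle)$.

\begin{proof}[Proof of Theorem \ref{thm:orbit}] Since $f$ has large height and is not a Latt\`es map, Theorem \ref{thm:ingram} shows that $a\notin\Lambda$. Take $k$ from Proposition \ref{prop:relation} and $n$ from Proposition \ref{prop:finite}, so that $n\le Ck\le C\log2s$. It suffices to show that the orbit of $\alpha$ has at most $n+1$ points.

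Suppose that it has more, and put $x_j=f^j(\alpha)$. Then $x_0,\dots,x_{n+1}$ are distinct. As $\infty$ is fixed, $x_0,\dots,x_n$ are finite, so $(a,\alpha)\in\mathcal{U}$. For large $A$,
\[\hh_f(x_n)\le d^n(2s)^{-A}\hM(\langle f\rangle)\le h(a).\]
Applying Proposition \ref{prop:relation} to $x_{n_r},\dots,x_{n_r+k-1}$ for each $r$, we obtain equations (\ref{eq:relations}) satisfied by $(a,\alpha)$. They have integer coefficients of absolute value at most $d^k$.

By Proposition \ref{prop:finite}, $(a,x_0,\dots,x_n)$ is an isolated solution of (\ref{eq:chain}), with $l=n$, together with (\ref{eq:relations}). This system has $n+2d-1$ variables. It consists of $n$ equations of degree at most $d+1$ and $2d-1$ equations of degree at most $dk$. Theorem \ref{thm:bezout} gives
\[h(a)\le e^{Ck}\le(2s)^C.\]
For large $A$, this contradicts $\hM(\langle f\rangle)\ge(2s)^A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] If $\hM(\langle\phi\rangle)\le(2s)^A$, there is nothing to prove. Otherwise Theorem \ref{thm:orbit} gives the result, unless $f$ is a Latt\`es map.

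In that case, by \cite[\S3]{Milnor}, there are an elliptic curve $E$ and a quotient map $\Theta:E\to\PP^1$ by a cyclic group of automorphisms fixing the origin, such that $f\circ\Theta=\Theta\circ\Psi$. Here $\Psi$ is an isogeny of degree $d$ followed by a translation by a torsion point. The branch points of $\Theta$ are the postcritical points of $f$, of which there are at most four. They become rational over an extension $L/K$ of degree at most $24$. The cyclic cover $\Theta$ then has a model over $L$, and the origin is $L$-rational because it is totally ramified. So multiplication by $j$ descends to a map $\phi_j\in L(z)$.

The function $\hh_f\circ\Theta$ is the N\'eron--Tate height attached to the divisor $(\deg\Theta)(0)$, since both differ from $h\circ\Theta$ by a bounded function and both are multiplied by $d$ under $\Psi$. Hence $\hh_f(\phi_j(\alpha))=j^2\hh_f(\alpha)$. In particular, the points $\phi_j(\alpha)$ with $j\ge1$ are distinct and not preperiodic. Proposition \ref{prop:count}, applied over $L$, gives a $j\le Cs\log2s$ with $j^2\hh_f(\alpha)\ge c\,h(a)/s$. Therefore
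\[\hh_f(\alpha)\ge\frac{c\,h(a)}{s^3(\log2s)^2},\]
which completes the proof.
\end{proof}

It remains to justify the claim of optimality made in the introduction. Let $\phi(z)=z^d+t$ with $t$ a positive integer, let $n=\lfloor\log_ds\rfloor$, and let $\alpha$ be a root of $\phi^n$. Over $K=\Q(\alpha)$ the only bad places are the archimedean ones, and there are at most $d^n\le s$ of them. By Theorem \ref{thm:ingram},
\[0<\hh_\phi(\alpha)=d^{-n}\hh_\phi(0)\le\frac{C}{s}\big(\hM(\langle\phi\rangle)+1\big).\]
As $t\to\infty$ we have $\hh_\phi(0)\to\infty$, and hence $\hM(\langle\phi\rangle)\to\infty$. So any inequality (\ref{eq:shape}) whose constants depend only on $d$, $s$ and $\hM$ must have $\kappa_1\le C/s$, even for polynomials.

\end{document}
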